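\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\cX{\mathcal X}

\title{A Short Proof of Universality for\\ Asymptotically Ewens Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao proved that a limit law for the Ewens measure on partitions persists under
every asymptotically Ewens measure, provided that the functional is insensitive
to the initial variables of the Feller coupling. We derive this theorem from one
identity, which compares the density at size $n$ with the density at a smaller
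size $d$. The proof (1) needs no truncation, no estimate on the coupling and no
uniform integrability; (2) dispenses with one of the hypotheses; and (3) gives
an explicit error bound. Separately, we shorten the proof that uniform
logarithmic combinatorial structures are asymptotically Ewens.
\end{abstract}

\section{Introduction}
Write $\cP_n$ for the set of partitions of $n$, and record a partition $\alpha$
by the multiplicities $\alpha_1,\alpha_2,\ldots$ of its part sizes. Fix
$\theta>0$. The \citet{ewens} measure on $\cP_n$ is
\begin{equation}
\label{eqn:ewens}
\P^\theta_n(\alpha)=\frac1{u_n}\prod_i w_i(\alpha_i),\qquad
w_i(\ell)=\frac{(\theta/i)^\ell}{\ell!},\qquad
u_n=\frac{\theta(\theta+1)\cdots(\theta+n-1)}{n!}.
\end{equation}
Given a nonnegative function $\eta$ on partitions, not identically zero on
$\cP_n$, let $\P^{\theta,\eta}_n$ be the probability measure on $\cP_n$
proportional to $\eta(\alpha)\P^\theta_n(\alpha)$.

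The Feller coupling places the Ewens measures of all sizes on one probability
space. Take independent variables $\xi_1,\xi_2,\ldots\in\{0,1\}$ with
$\P[\xi_i=1]=\theta/(\theta+i-1)$, so that $\xi_1=1$. The distances between
consecutive 1s in $(\xi_1,\ldots,\xi_n,1)$ form a partition $\alpha(n)$ of $n$,
whose law is $\P^\theta_n$ \citep{ABT1992}. We regard a function on $\cP_n$ as a
function of $\xi_1,\ldots,\xi_n$ by evaluating it at $\alpha(n)$. The symbols
$\E$ and $L^1$ refer to this space, while $\E^\theta_n$ and $\E^{\theta,\eta}_n$
are expectations under the two measures on $\cP_n$.

Let $\eta_{n,m}=\eta(\alpha_1(n),\ldots,\alpha_m(n))$ be the weight of what
remains of $\alpha(n)$ when its parts larger than $m$ are discarded. In
particular, $\eta_{n,n}=\eta(\alpha(n))$. In the terminology of \citet{zhao},
the measures $\P^{\theta,\eta}_n$ are \textit{asymptotically Ewens} if there is
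a random variable $\eta_\infty$ such that:
\begin{enumerate}
\item[(A)] $\eta_{n,n}\to\eta_\infty$ in $L^1$, with $0<\E[\eta_\infty]<\infty$; and
\item[(B)] $\lim_{m\to\infty}\lim_{n\to\infty}\eta_{n,m}=\eta_\infty$ in $L^1$.
\end{enumerate}

Our purpose is to give a simpler proof of the main theorem of that paper. It is
stated there for normed spaces and under both (A) and (B), and so is contained
in the following.

\begin{theorem}
\label{thm:main}
Let $(\cX,\rho)$ be a metric space, and let $X_n:\cP_n\to\cX$ be functions such
that, for each fixed $d$,
\begin{equation}
\label{eqn:criterion}
\delta_{n,d}:=\max_{\xi}\,
\rho\big(X_n(\xi_1,\ldots,\xi_n),\,X_n(1,\ldots,1,\xi_{d+1},\ldots,\xi_n)\big)
\longrightarrow0\quad\text{as }n\to\infty,
\end{equation}
the maximum being over binary strings with $\xi_1=1$. Let $\eta$ satisfy
\textup{(A)}. If $X_n$ converges in distribution to $X$ under $\P^\theta_n$,
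then it also converges in distribution to $X$ under $\P^{\theta,\eta}_n$.
\end{theorem}

Section \ref{sec:background} discusses earlier arguments, and Section
\ref{sec:proof} contains the whole proof. Section \ref{sec:lcs} is an
independent supplement, which checks (A) and (B) for the principal class of
examples. Zhao's three applications follow by his own argument, and now require
only (A).

\begin{corollary}[Poisson-Dirichlet, CLT, Erd\H os-Tur\'an]
Let $L_n$ list the parts in decreasing order, followed by zeros. For
$0\le t\le1$, let $\nu_{n,t}$ and $O_{n,t}$ be the number and the least common
multiple of the parts not exceeding $n^t$. If \textup{(A)} holds, then each of
\begin{equation}
\frac{L_n}n,\qquad
\frac{\nu_{n,t}-\theta t\log n}{\sqrt{\theta\log n}},\qquad
\frac{\log O_{n,t}-\theta t^2(\log n)^2/2}{\sqrt{\theta(\log n)^3/3}}
\end{equation}
has the same limit law under $\P^{\theta,\eta}_n$ as under $\P^\theta_n$, the
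first in $\ell^1$ and the others in the Skorohod space $\cD[0,1]$.
\end{corollary}
\begin{proof}
Set $\xi_2,\ldots,\xi_d$ equal to 1, in that order. A step that has any effect
splits a part $k$ into $k-1$ and $1$. This moves $L_n$ by 2, $\nu_{n,t}$ by at
most 2, and $\log O_{n,t}$ by at most $\log n$. The Skorohod distance is at most
the uniform distance, so $\delta_{n,d}=O(d/\sqrt{\log n})$ in all three cases.
\end{proof}

\section{Background}
\label{sec:background}
\subsection{Universality}
\citet{ABT2000} carried the limit laws of the Ewens measure over to logarithmic
combinatorial structures, for which $\eta$ is a product over part sizes.
\citet{zhao} removed the need for a product form and introduced the criterion
(\ref{eqn:criterion}). The later universality theorems of \citet{kammoun}
concern a different class of statistics, namely those which change little when
all the cycles of a permutation are merged.

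Zhao's is the only earlier proof of his theorem that we know. It replaces
$\eta_{n,n}$ by $\eta_{n,m}$ using (B), and then replaces $\eta_{n,m}$ by
$\eta_{d,m}$. The second replacement requires a bound on
$\P[\alpha_i(n)\ne\alpha_i(d)]$, obtained by analysing patterns in the Feller
sequence, together with uniform integrability. One then conditions on
$\xi_1,\ldots,\xi_d$, identifies the normalising constant, and takes a triple
limit in $n$, $d$ and $m$.

\subsection{Change of Measure}
That limit laws for independent variables survive an absolutely continuous
change of measure is a classical principle, known as mixing since the work of
\citet{renyi}. It was developed by \citet{eagleson} and \citet{aldouseagleson},
and \citet[Section 14]{billingsley} applies it to Donsker's theorem. The usual
argument has two stages. First, a given density is approximated by functions of
finitely many variables, by martingale convergence or a similar device. Second,
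those variables are removed from the functional, and independence is applied.
\citet[Theorem 3.1]{hafouta} gives a version for sums of dependent variables.
Applied to the limiting density $\eta_\infty/\E[\eta_\infty]$, this scheme would
give another route to Theorem \ref{thm:main}.

We borrow the second stage, which Zhao also uses. Our observation is that no
approximation needs to be constructed, because $\eta_{d,d}$ is already a
function of $\xi_1,\ldots,\xi_d$, and (A) already makes it close to
$\eta_{n,n}$. This removes both of Zhao's replacements, as well as the first
stage of the mixing argument. Every expectation in the resulting identity is a
finite sum.

\section{Proof of Main Theorem}
\label{sec:proof}
Let $h_n=\eta_{n,n}/\E[\eta_{n,n}]$, the density of $\P^{\theta,\eta}_n$ with
respect to $\P^\theta_n$. It is a nonnegative function of $\xi_1,\ldots,\xi_n$
with mean 1, and by (A) the sequence $(h_n)$ is Cauchy in $L^1$.

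Let $f:\cX\to[-1,1]$ be 1-Lipschitz, and for $d<n$ put
\[
F=f\big(X_n(\xi_1,\ldots,\xi_n)\big),\qquad
G=f\big(X_n(1,\ldots,1,\xi_{d+1},\ldots,\xi_n)\big).
\]
Since $h_d$ and $G$ depend on disjoint sets of the $\xi_i$, we have
$\E[h_dG]=\E[G]$, and therefore
\begin{equation}
\label{eqn:identity}
\E[h_nF]-\E[F]=\E\big[(h_n-1)(F-G)\big]+\E\big[(h_n-h_d)G\big].
\end{equation}
Now $\E|h_n-1|\le2$, $|F-G|\le\delta_{n,d}$ and $|G|\le1$, so
\begin{equation}
\label{eqn:bound}
\Big|\E^{\theta,\eta}_n\big[f(X_n)\big]-\E^\theta_n\big[f(X_n)\big]\Big|
\le2\delta_{n,d}+\E|h_n-h_d|.
\end{equation}
Given $\epsilon>0$, fix $d$ such that $\E|h_n-h_d|\le\epsilon$ for all $n>d$. By
(\ref{eqn:criterion}), the right side of (\ref{eqn:bound}) is at most
$2\epsilon$ for large $n$. Hence $\E^{\theta,\eta}_n[f(X_n)]$ has the same limit
as $\E^\theta_n[f(X_n)]$, namely the mean of $f(X)$. This proves the theorem,
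since bounded Lipschitz test functions determine convergence in distribution in
any metric space \citep[Theorem 2.1 and its proof]{billingsley}.
\hfill\qedsymbol

\section{Logarithmic Combinatorial Structures}
\label{sec:lcs}
Zhao's other theorem supplies examples, and its proof can also be shortened. Let
$Y_1,Y_2,\ldots$ be independent nonnegative integer variables with
\begin{equation}
\label{eqn:ulc}
\big|i\P[Y_i=1]-\theta\big|\le e_i,\qquad i\P[Y_i=\ell]\le e_ic_\ell\quad(\ell\ge2),
\end{equation}
where $e_i\to0$, $\sum_ie_i/i<\infty$ and $\sum_\ell\ell c_\ell<\infty$. The laws
of $(Y_1,\ldots,Y_n)$ given $\sum_{i\le n}iY_i=n$ form a \textit{uniform
logarithmic combinatorial structure}. We assume, as Zhao does implicitly, that
$p_i=\P[Y_i=0]$ is positive for every $i$. These laws are then the measures
$\P^{\theta,\eta}_n$ with
\begin{equation}
\eta(\alpha)=\prod_i\zeta_i(\alpha_i),\qquad
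\zeta_i(\ell)=\frac{\P[Y_i=\ell]}{p_iw_i(\ell)}.
\end{equation}

We expand this product around 1, as is done for multiplicative arithmetic
functions in Wintner's mean value theorem. For a partition $\beta$ of any size
$|\beta|\ge0$, let
\begin{equation}
g_\beta(\alpha)=\prod_{i:\beta_i>0}\big(\zeta_i(\beta_i)-1\big)
\mathbf 1\{\alpha_i=\beta_i\}.
\end{equation}
Since $\zeta_i(0)=1$, the weight $\eta_{n,m}$ is the sum of $g_\beta(\alpha(n))$
over the $\beta$ with no part larger than $m$, and $\eta_{n,n}$ is the sum over
all $\beta$. Terms with $|\beta|>n$ vanish. To control these sums, put
\begin{equation}
a_i(\ell)=|\zeta_i(\ell)-1|\,w_i(\ell),\qquad
b_k=\sum_{|\beta|=k}\ \prod_{i:\beta_i>0}a_i(\beta_i).
\end{equation}

\begin{lemma}
\label{lem:b}
We have $\sum_{i,\ell}a_i(\ell)<\infty$, $\sum_kb_k<\infty$ and $kb_k\to0$.
\end{lemma}
\begin{proof}
By (\ref{eqn:ulc}), $1-p_i=O(1/i)$, so $\inf_ip_i>0$. Also by (\ref{eqn:ulc}),
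\[
ia_i(1)\le\frac{e_i+\theta(1-p_i)}{p_i},\qquad
ia_i(\ell)\le\frac{e_ic_\ell}{p_i}+\frac{\theta^\ell}{i\,\ell!}\quad(\ell\ge2).
\]
Thus $ia_i(\ell)\le e'_ic'_\ell$ for all $i,\ell\ge1$, where $e'_i=e_i+1/i$ and
$(c'_\ell)$ is a sequence with $\sum_\ell\ell c'_\ell<\infty$. This gives the
first claim, and the second follows from
$\sum_kb_k=\prod_i\big(1+\sum_{\ell\ge1}a_i(\ell)\big)$. By dominated
convergence,
\[
r_j:=\sum_{i\ell=j}j\,a_i(\ell)\le\sum_{\ell\mid j}e'_{j/\ell}\,\ell c'_\ell
\longrightarrow0.
\]
Write $k=\sum_ii\beta_i$ in each term of $kb_k$, and separate the factor
$a_i(\beta_i)$ from the others. This gives $kb_k\le\sum_{j=1}^kr_jb_{k-j}$, which
tends to 0 because $r_j\to0$ and $(b_k)$ is summable.
\end{proof}

\begin{theorem}[Zhao]
The weights of a uniform logarithmic combinatorial structure satisfy
\textup{(A)} and \textup{(B)}.
\end{theorem}
\begin{proof}
Let $\alpha_i(\infty)$ count the pairs of consecutive 1s at distance $i$ in the
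infinite sequence $\xi$. \citet{ABT1992} showed that these counts are
independent Poisson variables with means $\theta/i$, and that
$\P[\alpha_i(n)\ne\alpha_i(\infty)]\to0$ for each $i$. Hence
$\sum_{|\beta|=k}\E|g_\beta(\alpha(\infty))|\le b_k$, and
$g_\beta(\alpha(n))\to g_\beta(\alpha(\infty))$ in $L^1$ for each $\beta$.

If $\alpha\in\cP_n$ and $g_\beta(\alpha)\ne0$, then removing the parts of $\beta$
from $\alpha$ leaves a partition of $n-|\beta|$ that shares no part size with
$\beta$. Summing (\ref{eqn:ewens}) over this remainder shows that
$\sum_{|\beta|=k}\E|g_\beta(\alpha(n))|\le b_ku_{n-k}/u_n$ for $k\le n$. Since
$u_n\sim n^{\theta-1}/\Gamma(\theta)$, there is a constant $C$ with
$u_{n-k}\le Cu_n$ for $k\le n/2$. For larger $k$ we use
$u_0+\cdots+u_{n-1}=nu_n/\theta$. Together these give, for every $K$,
\begin{equation}
\sum_{|\beta|>K}\E\big|g_\beta(\alpha(n))\big|
\le C\sum_{k>K}b_k+\frac n\theta\sup_{k>n/2}b_k.
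\end{equation}
By Lemma \ref{lem:b}, this bound tends to 0 as $n\to\infty$ and then
$K\to\infty$. There are only finitely many $\beta$ with $|\beta|\le K$, so
\begin{equation}
\sum_\beta\E\big|g_\beta(\alpha(n))-g_\beta(\alpha(\infty))\big|\longrightarrow0.
\end{equation}
The limits in (A) and (B) therefore exist, and both equal
$\eta_\infty=\sum_\beta g_\beta(\alpha(\infty))$, a series that converges
absolutely in $L^1$. Finally, (B) and independence give
$\E[\eta_\infty]=\prod_i\E[\zeta_i(\alpha_i(\infty))]$. The $i$th factor equals
$e^{-\theta/i}/p_i>0$ and lies within $\sum_\ell a_i(\ell)$ of 1, so the product
is positive by Lemma \ref{lem:b}.
\end{proof}

\section{Conclusion}
Universality for asymptotically Ewens measures rests on two facts: the Feller
variables are independent, and the densities form a Cauchy sequence in $L^1$
whose $d$th term depends only on the first $d$ variables. The identity
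(\ref{eqn:identity}) combines them into the bound (\ref{eqn:bound}), which holds
for all $d<n$. The success probabilities of the $\xi_i$ and the rule that turns
them into a partition play no part in it, so the same proof applies to any
random structure whose $n$th stage is a function of the first $n$ terms of one
independent sequence.

\end{document}
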